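\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\title{\Large\textbf{Existence and compactness results for the $L_p$ dual Minkowski problem with $p<0<q$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize\noindent{\bf Abstract.}
We study the $L_p$ dual Minkowski problem in $\R^n$ for $p<0<q$. Existence is known in a subcritical and in a supercritical range of exponents. For $n\ge3$ these are separated by an open region in which the associated functional is unbounded in both directions, even on ellipsoids. We prove that, off $n-1$ explicit curves, every positive even H\"older datum admits a classical even solution, and that these solutions satisfy a uniform bound. For $C^2$ data no symmetry is needed if $\max\{q,|p|\}>n-1$ and $\min\{q,|p|\}\ge n-2$. In $\R^3$ this covers the whole intermediate region. The proof uses the cone over a part of the complex at infinity, and it works when the Euler characteristic gives no information.\\
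{\bf Mathematics Subject Classification (2020):} 52A20, 35J96, 58E05.}

\section{Introduction}

Let $n\ge2$, let $S$ be the unit sphere of $\R^n$, and let $f,g$ be positive functions on $S$. The $L_p$ dual Minkowski problem of Lutwak, Yang and Zhang \cite{LYZ} asks for a convex body whose $(p,q)$-th dual curvature measure has density $f$. For the support function $h$ of the body, this is the equation
$$
(P)\qquad
\begin{cases}
g\Big(\dfrac{Dh}{|Dh|}\Big)\,h^{1-p}\,|Dh|^{q-n}\det(\nabla^2h+hI)=f&\text{on }S,\\[2mm]
h>0,\qquad \nabla^2h+hI>0&\text{on }S,
\end{cases}
$$
where $Dh(v)=\nabla h(v)+h(v)v$. The function $g$ represents the reference star body of \cite{LYZ}, and the classical case is $g\equiv1$. In that case $q=n$ gives the $L_p$ Minkowski problem, and $p=0$ gives the dual Minkowski problem of \cite{HLYZ}.

Outside the quadrant $p<0<q$ much is known, see \cite{HZ,CHZ,BF,CL}. In particular, for $g\equiv1$, $p\ne q$ and smooth even $f$, problem $(P)$ is solvable there \cite{HZ,CHZ}. Inside the quadrant the problem is still variational, but convex bodies may collapse while the functional stays bounded. There is also an obstruction of Kazdan--Warner type at $(p,q)=(-n,n)$, found by Chou and Wang \cite{CW}, so some exponents must be excluded.

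From now on $p<0<q$. We put
$$
s=-p,\qquad \kappa_r=\frac{n-r}{q}+\frac rs\quad(1\le r\le n-1),\qquad m=\#\{r:\ \kappa_r<1\}.
$$
In the \emph{subcritical} range, where all $\kappa_r>1$, Chen, Chen and Li \cite{CCL} solved the even problem by maximization, using the Blaschke--Santal\'o type inequality of \cite{Ch}. Other symmetry groups are treated in \cite{BKMZ}, and the case $q=n$ without symmetry in \cite{CW}. In the \emph{supercritical} range, where all $\kappa_r<1$, Guang, Li and Wang \cite{GLW1,GLW2} obtained solutions from a Gauss curvature flow and the topology of a space of ellipsoids. Both methods need the functional to diverge in the same direction along every collapse. This fails in the \emph{intermediate} region, where $\kappa_1-1$ and $\kappa_{n-1}-1$ have opposite signs. The region is open and nonempty for $n\ge3$, and to our knowledge no existence theorem for general data, or general even data, was available in it.

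Our aim is to treat this region. We use the non-resonance condition
\begin{itemize}
\item[$(C_0)$] $\kappa_r\ne1$ for $r=1,\dots,n-1$,
\end{itemize}
together with one of the following assumptions, where $0<\beta<1$:
\begin{itemize}
\item[$(C_1)$] $f,g\in C^{0,\beta}(S)$ are even;
\item[$(C_2)$] $f,g\in C^2(S)$, $\ \max\{q,s\}>n-1$ and $\min\{q,s\}\ge n-2$.
\end{itemize}

\begin{thm}\label{t:main}
Let $p<0<q$ satisfy $(C_0)$, and let $f,g>0$.
\begin{enumerate}
\item Under $(C_1)$, problem $(P)$ has an even solution $h\in C^{2,\beta}(S)$.
\item Under $(C_2)$, problem $(P)$ has a solution $h\in C^{2,\beta}(S)$.
\end{enumerate}
Moreover there is $C=C(n,p,q,f,g)$ such that $1/C\le h\le C$ for all even solutions in the first case, and for all solutions in the second.
\end{thm}

With \cite{HZ,CHZ}, this shows that the classical problem with smooth positive even data is solvable for every $p\ne q$ off the $n-1$ curves $\kappa_r=1$. All these curves pass through $(-n,n)$.

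If $\kappa_r<1$ for some $r$, then $\max\{q,s\}>n$ and $\min\{q,s\}>1$. In dimension three we therefore obtain the whole intermediate region with no symmetry.

\begin{cor}\label{c:3}
Let $n=3$, $p<0<q$, and suppose that
$$
\Big(\frac2q+\frac1{|p|}-1\Big)\Big(\frac1q+\frac2{|p|}-1\Big)<0 .
$$
Then $(P)$ has a solution for all positive $f,g\in C^2(S)$.
\end{cor}

A related idea appears in the work of Chtioui, Ould Ahmedou and Yacoub \cite{COY} on the Webster scalar curvature. They showed that existence can be proved when the total Euler--Hopf count at infinity is trivial. One forms the cone over a skeleton of the complex at infinity and deforms it. If nothing at infinity can fill the skeleton, a true solution must do so. In our problem the directions of collapse form a sphere, filtered by the sets
$$
X_k=\{A\in\R^{n\times n}:\ A=A^t\ge0,\ \tr A=1,\ \rank A\le k\},\qquad k\le n-1 .
$$
When $q\ge s$, the functional tends to $+\infty$ in the directions of $X_m$, and this is the skeleton that we cone off. In Corollary \ref{c:3} it is the real projective plane. Its Euler characteristic is $1$, that of a point, so we are in the situation that motivated \cite{COY}.

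We detect the skeleton by a mod $2$ fundamental class, as Bahri and Coron \cite{BC} did for spaces of barycenters. The min--max over a cone is of the type used in \cite{DM}, and the use of ellipsoids as a finite dimensional model comes from \cite{GLW1}. In place of a flow we use a deformation based on convexity. It rests on the linear functional of the Aleksandrov and Gauss image problems \cite{O,BLYZZ} and on the duality gap of Frank and Wolfe \cite{FW}.

We make no claim on the curves $\kappa_r=1$. For data that are not even, we treat only the exponents in $(C_2)$ and, in a weak sense, all $q>n-1$. The latter statement needs some preparation and is given in Theorem \ref{t:gen}.

Section 2 introduces the functional and describes how compactness is lost. Section 3 excludes critical points at infinity and studies $X_m$. Theorem \ref{t:main} is proved in Section 4, and Section 5 contains the extension to weak solutions.

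\section{Variational framework and loss of compactness}

A convex body is a compact convex set with nonempty interior. We write $B$ for the closed unit ball and $K^\circ$ for the polar of $K$. For standard facts on convex bodies see \cite{Sch}. Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $n,p,q,f,g$. We set
$$
G(x)=g(x/|x|)\,|x|^{q-n},\qquad F(x)=f(x/|x|)\,|x|^{s-n}.
$$

\subsection{Weak solutions and the functional}

Let $K$ be a convex body containing $0$, with support function $h_K$ and radial function $\rho_K(u)=\max\{t\ge0:tu\in K\}$. The outer unit normal $N(x)$ is unique at $\mathcal H^{n-1}$-almost every $x\in\partial K$. Hence $\alpha_K(u)=N(\rho_K(u)u)$ is defined for almost every $u$ with $\rho_K(u)>0$. The area formula for the radial projection gives, for Borel $\varphi\ge0$,
\begin{equation}\label{area}
\int_{\{\rho_K>0\}}\varphi(\alpha_K)\,g\rho_K^q\,du=\int_{\partial K}\varphi(N)\,h_K(N)\,G\,d\mathcal H^{n-1}.
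\end{equation}
We call $K$ a \emph{weak solution} of $(P)$ if $h_K^{-s}\in L^1(S)$ and
\begin{equation}\label{weak}
\int_{\{\rho_K>0\}}\varphi(\alpha_K)\,g\rho_K^q\,du=\int_S\varphi\,fh_K^{-s}\,dv\qquad\text{for all }\varphi\in C(S).
\end{equation}
This is an equality of finite measures, so it extends to Borel $\varphi\ge0$. Classical solutions are weak solutions.

We shall use Caffarelli's regularity theory \cite{Ca1,Ca2,Ca3} in the following form. If the surface area measure of $K$ has a density lying between two positive constants, then $h_K\in C^{1,\beta'}$ for some $\beta'>0$. If in addition the density is $C^{0,\beta}$, then $h_K\in C^{2,\beta}$.

\begin{lem}\label{l:reg}
Let $f,g$ be positive and continuous, and let $K$ be a weak solution.\\
(a) If $q>1$ and $s\ge n-2$, then $0$ is an interior point of $K$.\\
(b) If $0$ is interior and $f,g\in C^{0,\beta}$, then $h_K\in C^{2,\beta}$ and $h_K$ solves $(P)$.
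\end{lem}

\begin{proof}
(a) Take $\varphi=1/h_K$ on $\{h_K>0\}$ and $\varphi=0$ elsewhere. Then \eqref{area} and \eqref{weak} give $\int_Sfh_K^{-s-1}\le\int_{\partial K}G$. The right side is finite, because $q>1$ and $\mathcal H^{n-1}(\partial K\cap\varrho B)\le C\varrho^{n-1}$. If $h_K(v_0)=0$, then $h_K(v)\le\operatorname{diam}(K)|v-v_0|$. The left side is then infinite, because $s+1\ge n-1$.

(b) By \eqref{area} and \eqref{weak}, the surface area measure has a density between two positive constants. So $h=h_K\in C^{1,\beta'}$, and the density equals $fh^{p-1}/G(Dh)$. This is H\"older continuous, hence $h\in C^2$. The density is then $C^{0,\beta}$, and the claim follows.
\end{proof}

We work in two settings at once, always with $f,g>0$.
\begin{itemize}
\item[(E)] $f,g$ are continuous and even, and $\K$ is the set of origin-symmetric convex bodies.
\item[(N)] $f,g\in C^2$, and $\K$ is the set of convex bodies with $0$ in the interior.
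\end{itemize}
We give $\K$ the Hausdorff metric. Put $V(A)=\int_AG\,dx$, $V^*(A)=\int_AF\,dx$ and
$$
J(K)=\frac1q\log V(K)+\frac1s\log V^*(K^\circ).
$$
Note that $qV(K)=\int_Sg\rho_K^q$ and $sV^*(K^\circ)=\int_Sfh_K^{-s}$. Let $\mu_K$ and $\nu_K$ be the probability measures on $S$ proportional to $g\rho_K^q\,du$ and $fh_K^{-s}\,dv$. For $K,L\in\K$ define
$$
\ell(K,L)=\int_S\log\frac{\rho_L}{\rho_K}\,d\mu_K-\int_S\log\frac{h_L}{h_K}\,d\nu_K,\qquad
\Delta(K)=\sup_{L\in\K}\ell(K,L)\in[0,\infty].
$$
The functions $J$ and $\ell$ are continuous and invariant under dilations. The gap $\Delta$ will play the role of the norm of the gradient. We have
$$
J(L)-J(K)=\frac1q\log\int_S\Big(\frac{\rho_L}{\rho_K}\Big)^qd\mu_K+\frac1s\log\int_S\Big(\frac{h_L}{h_K}\Big)^{-s}d\nu_K .
$$
For a probability measure and a bounded function $\phi$, the inequalities of Jensen and Hoeffding say that $\int\phi\le\log\int e^\phi\le\int\phi+\frac12\|\phi\|_\infty^2$. Therefore
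\begin{align}
J(L)-J(K)&\ge\ell(K,L),\label{jensen}\\
J(L)-J(K)&\le\Delta(K)+\tfrac12(q+s)\delta^2\qquad\text{if }e^{-\delta}K\subset L\subset e^\delta K.\label{hoeff}
\end{align}
For a positive $\phi\in C(S)$ we write $[\phi]=\{x:\ip xv\le\phi(v)\text{ for all }v\in S\}$. This body depends continuously on $\phi$, and $h_{[\phi]}\le\phi$.

\begin{pro}\label{p:limit}
(a) Let $K_j\in\K$ converge to a convex body $K$. Suppose that $\Delta(K_j)\to0$ and $h_{K_j}^{-s}\to h_K^{-s}$ in $L^1(S)$. Then a dilate of $K$ is a weak solution.\\
(b) A body $K\in\K$ is a weak solution if and only if
\begin{equation}\label{char}
\Delta(K)=0\qquad\text{and}\qquad qV(K)=sV^*(K^\circ).
\end{equation}
\end{pro}

\begin{proof}
(a) Write $h_j,\rho_j$ for $h_{K_j},\rho_{K_j}$. Since $G$ is locally integrable, $\int_S g|\rho_j^q-\rho_K^q|=qV(K_j\triangle K)\to0$. So $\mu_{K_j}\to\mu_K$ and $\nu_{K_j}\to\nu_K$ in total variation, and we may assume that $\rho_j\to\rho_K$ almost everywhere.

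Let $\varphi\in C(S)$, taken even in setting (E). Choose $\e_j>0$ with $\e_j\to0$ and $\Delta(K_j)/\e_j\to0$. Put
$$
L_j=[h_je^{\e_j\varphi}]\in\K,\qquad y_j=\e_j^{-1}\log(\rho_{L_j}/\rho_j).
$$
Then $|y_j|\le\|\varphi\|_\infty$ and
\begin{equation}\label{test}
\int y_j\,d\mu_{K_j}-\int\varphi\,d\nu_{K_j}\le\ell(K_j,L_j)/\e_j\le\Delta(K_j)/\e_j .
\end{equation}
Fix $u$ such that $\rho_j(u)\to\rho_K(u)>0$ and $\alpha_K(u)$ is defined. There is $v_j\in S$ with
$$
\rho_{L_j}(u)\ip u{v_j}=h_j(v_j)e^{\e_j\varphi(v_j)}.
$$
Since $h_j(v_j)\ge\rho_j(u)\ip u{v_j}$, we get $y_j(u)\ge\varphi(v_j)$. Every limit point $v$ of $(v_j)$ satisfies $\ip{\rho_K(u)u}v=h_K(v)$, so $v_j\to\alpha_K(u)$. Fatou's lemma and \eqref{test} give $\int\varphi(\alpha_K)\,d\mu_K\le\int\varphi\,d\nu_K$. Replacing $\varphi$ by $-\varphi$ gives equality. In setting (E) both sides vanish for odd $\varphi$. Thus \eqref{weak} holds up to a constant factor, which a dilation removes because $q+s>0$.

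(b) If \eqref{char} holds, apply the above to the constant sequence. The second condition says that the constant factor is $1$. Conversely, let $K$ be a weak solution and let $L\in\K$. We have $\rho_L(u)\ip u{\alpha_K(u)}\le h_L(\alpha_K(u))$, with equality for $L=K$. So $\log(\rho_L/\rho_K)\le\log(h_L/h_K)\circ\alpha_K$, and \eqref{weak} gives $\ell(K,L)\le0$. Taking $\varphi=1$ gives the second condition.
\end{proof}

Since $\rho_{K^\circ}=1/h_K$, the quantities $J,\ell,\Delta$ and the conditions \eqref{char} are unchanged by the \emph{duality}
\begin{equation}\label{dual}
K\longleftrightarrow K^\circ,\qquad (q,g)\longleftrightarrow(s,f).
\end{equation}
It exchanges $\kappa_r$ and $\kappa_{n-r}$, and it preserves $(C_0)$, $(C_1)$ and $(C_2)$.

In setting (N) we also need the gradient along linear maps. For $n\times n$ matrices $T$, with the Frobenius norm, put $\Phi_K(T)=J(TK)$ and $\Theta(K)=\nabla\Phi_K(I)$.

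\begin{lem}\label{l:theta}
In setting (N), the first and second derivatives of $\Phi_K$ on $\{|T-I|\le\frac12\}$ are bounded independently of $K$. The map $\Theta$ is continuous, it vanishes where $\Delta$ vanishes, and $|\Theta(TK)|\le C(|\Theta(K)|+|T-I|)$ for $|T-I|\le\frac12$.
\end{lem}

\begin{proof}
We have $V(TK)=\det T\int_KG(Tx)\,dx$. By homogeneity, $G(Tx)\ge cG(x)$, and the derivatives of $G(Tx)$ in $T$ of order at most two are bounded by $CG(x)$. The same applies to $V^*$ and $(TK)^\circ=T^{-t}K^\circ$. This gives the bounds and the continuity. The last estimate follows from $\Theta(TK)=\nabla\Phi_K(T)T^t$. If $\Delta(K)=0$, then \eqref{hoeff} gives $\Phi_K(T)-\Phi_K(I)\le C_K|T-I|^2$ near $I$, so $\Theta(K)=0$.
\end{proof}

\subsection{Expansion of the functional along collapsing bodies}

For a centered ellipsoid $E$ with semiaxes $a_1\ge\dots\ge a_n$, put
$$
t_r=\log(a_r/a_{r+1})\quad(1\le r\le n-1),\qquad |t|=t_1+\dots+t_{n-1}.
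$$
To handle $V$ and $V^*$ together, let $(W,\sigma)$ stand for either $(V,q)$ or $(V^*,s)$. Estimates like (a) below underlie the inequality of \cite{Ch}.

\begin{lem}\label{l:ell}
(a) We have
$$
-C\le\log W(E)-\sigma\log a_n-\sum_{r=1}^{n-1}(\sigma-n+r)_+\,t_r\le C+\log(1+|t|).
$$
(b) Let $\Lambda\ge1$ and $t_r\ge1$. There is $C_\Lambda$, independent of $E$, such that
\begin{align*}
W(E\cap\Lambda a_{r+1}B)&\le C_\Lambda W(E)/t_r&&\text{if }\sigma\ge n-r,\\
W(E\setminus\Lambda^{-1}a_rB)&\le C_\Lambda W(E)/t_r&&\text{if }\sigma<n-r.
\end{align*}
\end{lem}

\begin{proof}
Use coordinates along the axes of $E$. For $0<\varrho\le a_1$, the shell $E\cap\{\varrho/2<|x|\le\varrho\}$ lies in the box $\{|x_i|\le\min(\varrho,a_i)\}$. It contains the box given by $0.6\varrho\le x_1\le0.7\varrho$ and $|x_i|\le\min(\varrho,a_i)/(2\sqrt n)$ for $i\ge2$. Its $W$-measure is thus comparable to
$$
\psi(\varrho)=\varrho^{\sigma-n}\prod_{i=1}^n\min(\varrho,a_i),
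$$
and $W(E)$ is comparable to $\sum_{k\ge0}\psi(2^{-k}a_1)$. Put $a_{n+1}=0$. On $(a_{r+1},a_r)$ the function $\psi$ is a multiple of $\varrho^{\sigma-n+r}$, and these exponents decrease as $\varrho$ grows. Hence
$$
\max_{(0,a_1]}\psi=a_n^\sigma\exp\sum_r(\sigma-n+r)_+t_r .
$$
At most $C(1+|t|)$ of the radii $2^{-k}a_1$ exceed $a_n$, and the others contribute a geometric series. This proves (a).

At least $t_r/2$ of these radii lie in $[a_{r+1},a_r]$. If $\sigma\ge n-r$, then $\psi$ is nondecreasing there, so $W(E)\ge ct_r\psi(a_{r+1})$. Below $a_{r+1}$ all exponents are at least $1$, so $W(E\cap\Lambda a_{r+1}B)\le C_\Lambda\psi(a_{r+1})$. If $\sigma<n-r$, then likewise $W(E)\ge ct_r\psi(a_r)$. Above $a_r$ all exponents are at most $-1$, so $W(E\setminus\Lambda^{-1}a_rB)\le C_\Lambda\psi(a_r)$.
\end{proof}

For a convex body $K$, let $z(K)$ be its centroid, let $\Cov K$ be the covariance matrix of the uniform probability measure on $K$, and let $E(K)=(\Cov K)^{1/2}B$. By \cite[Theorem 4.1]{KLS},
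\begin{equation}\label{kls}
z(K)+E(K)\subset K\subset z(K)+(n+1)E(K).
\end{equation}
In particular
\begin{equation}\label{outer}
K\subset(2n+2)E(K)\qquad\text{if }0\in K .
\end{equation}
We write $a_i(K)$ and $t_r(K)$ for the quantities attached to $E(K)$.

\emph{In the rest of this section and in Section 3, setting (N) includes the assumption $q>n-1$.} We put $\theta=\min\{1,q-n+1\}>0$ in setting (N), and $\theta=1$ in setting (E).

\begin{lem}\label{l:vol}
Let $K\in\K$ and $E=E(K)$. Then $V(K)\ge cV(E)$ and $V^*(K^\circ)\ge cV^*(E^\circ)$. In setting (N), if $0<\tau\le1$ and $A\subset K$ has volume $|A|\le n\tau|K|$, then $V(A)\le C\tau^\theta V(K)$.
\end{lem}

\begin{proof}
The bound on $V^*$ follows from \eqref{outer}. In setting (E), $z(K)=0$ and $E\subset K$, so there is nothing more to prove.

In setting (N), let $x_1$ be the coordinate along the longest axis of $E$, and let
$$
\Sigma_\tau=\{x\in(2n+2)E:\ |x_1|\le\tau a_1\}.
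$$
Then $|\Sigma_\tau|\le C\tau|E|$, while $|E|\le|K|\le C|E|$. So $ca_1\le|x|\le Ca_1$ on at least half of $K$, and $V(K)\ge ca_1^{q-n}|E|$. It remains to show that
$$
V(A)\le C\tau^\theta a_1^{q-n}|E|\qquad\text{if }A\subset(2n+2)E,\quad|A|\le n\tau|K|,
$$
since the case $A=E$, $\tau=1$ then gives $V(E)\le CV(K)$. For $q\ge n$ this follows from $G\le Ca_1^{q-n}$. For $n-1<q<n$, use $G\le C|x_1|^{q-n}$ on $\Sigma_\tau$ and $G\le C(\tau a_1)^{q-n}$ on $A\setminus\Sigma_\tau$.
\end{proof}

Define
$$
c_r=\Big(1-\frac{n-r}q\Big)_++\Big(1-\frac rs\Big)_+-1 .
$$
If both positive parts are nonzero, then $c_r=1-\kappa_r$. Otherwise $c_r<0$ and $\kappa_r>1$. So \emph{$c_r$ has the sign of $1-\kappa_r$}, and $(C_0)$ says that no $c_r$ vanishes.

\begin{pro}\label{p:exp}
For $K\in\K$ and $t_r=t_r(K)$,
$$
J(K)\ge\sum_rc_rt_r-C,\qquad\text{and}\qquad J(K)\le\sum_rc_rt_r+C\log(2+|t|)\quad\text{if }z(K)=0 .
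$$
\end{pro}

\begin{proof}
Let $E=E(K)$. Lemma \ref{l:vol} gives $J(K)\ge J(E)-C$. If $z(K)=0$, then \eqref{kls} gives $J(K)\le J(E)+C$. The shortest semiaxis of $E^\circ$ is $1/a_1$, and $t_{n-r}(E^\circ)=t_r(E)$. Now apply Lemma \ref{l:ell}(a) to $E$ and $E^\circ$, and use $\log(a_n/a_1)=-|t|$.
\end{proof}

\section{Critical points at infinity of the functional}

When the $c_r$ take both signs, a bound on $J$ does not prevent collapse. We must use almost criticality.

\begin{df}
A sequence $K_j\in\K$ is \emph{almost critical} if $\Delta(K_j)\to0$ and, in setting (N), also $\Theta(K_j)\to0$. It defines a \emph{critical point at infinity of rank $r$} if moreover $t_r(K_j)\to\infty$.
\end{df}

\subsection{Excluding critical points at infinity when $\kappa_r\neq1$}

We first show that $\nu_K$ gives little mass to the directions in which the origin is close to $\partial K$.

\begin{lem}\label{l:tight}
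Let $K\in\K$, $w=h_{E(K)}$ and $\Lambda\ge1$. Then
$$
\nu_K\{w>\Lambda h_K\}\le2\Delta(K)+C\Lambda^{-\theta}.
$$
\end{lem}

\begin{proof}
In setting (E) the set is empty. In setting (N), put $\tau=1/(2\Lambda)$, $z=z(K)$ and
$$
K_\tau=(1-\tau)K+\tau z\subset K,\qquad L=\operatorname{conv}\big(K_\tau\cup\tfrac12K\big)\in\K .
$$
By \eqref{kls}, $\ip zv\le h_K(v)-w(v)$. Hence $h_L\le\max\{h_K-\tau w,\frac12h_K\}$, and so
$$
-\int\log\frac{h_L}{h_K}\,d\nu_K\ge(\log2)\,\nu_K\{w>\Lambda h_K\}.
$$
Next, $\frac12\le\rho_L/\rho_K\le1$ and $|K\setminus L|\le|K\setminus K_\tau|\le n\tau|K|$. By Lemma \ref{l:vol},
$$
-\int\log\frac{\rho_L}{\rho_K}\,d\mu_K\le C\int\Big(1-\frac{\rho_L^q}{\rho_K^q}\Big)d\mu_K=C\,\frac{V(K\setminus L)}{V(K)}\le C\tau^\theta .
$$
The claim follows from $\ell(K,L)\le\Delta(K)$.
\end{proof}

Next we stretch a collapsing body along its long directions.

\begin{lem}\label{l:stretch}
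Let $E_j$ be centered ellipsoids with $t_r(E_j)\to\infty$, and let $P_j$ be the orthogonal projection onto the span of the $r$ longest axes of $E_j$. Let $L_j$ be convex bodies containing $0$ such that, for some $c>0$,
\begin{itemize}
\item[(i)] $W(L_j)\ge cW(E_j)$;
\item[(ii)] $\lim_{\Lambda\to\infty}\limsup_jW(L_j\setminus\Lambda E_j)/W(L_j)=0$;
\item[(iii)] if $\sigma<n-r$, then $cE_j\subset L_j$.
\end{itemize}
Then for every $\lambda\in\R$,
$$
\liminf_j\frac{W(e^{\lambda P_j}L_j)}{W(L_j)}\ge e^{\lambda(\sigma-n+r)_+}.
$$
\end{lem}

\begin{proof}
Let $a_i$ denote the semiaxes of $E_j$. For $\Lambda\ge1$ put
$$
A_j=\begin{cases}
L_j\cap\Lambda E_j\cap\{|x|>\Lambda^2a_{r+1}\}&\text{if }\sigma\ge n-r,\\
L_j\cap\Lambda E_j\cap\{|x|\le a_r/\Lambda\}&\text{if }\sigma<n-r.
\end{cases}
$$
By (i), (ii) and Lemma \ref{l:ell}(b) applied to $\Lambda E_j$,
\begin{equation}\label{full}
\lim_{\Lambda\to\infty}\liminf_jW(A_j)/W(L_j)=1 .
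\end{equation}

Suppose $\sigma\ge n-r$. For $x\in A_j$ we have $|x-P_jx|\le\Lambda a_{r+1}\le|x|/\Lambda$. Hence $|e^{\lambda P_j}x-e^\lambda x|\le|e^\lambda-1|\,|x|/\Lambda$. The density of $W$ is positive and continuous away from $0$ and homogeneous of degree $\sigma-n$, and $\det e^{\lambda P_j}=e^{\lambda r}$. Therefore
$$
W(e^{\lambda P_j}L_j)\ge W(e^{\lambda P_j}A_j)\ge(1-o(1))\,e^{\lambda(\sigma-n+r)}W(A_j),
$$
where $o(1)\to0$ as $\Lambda\to\infty$, uniformly in $j$.

Suppose $\sigma<n-r$. For $x\in A_j$ we have $\pm P_jx\in\Lambda^{-1}E_j\subset(c\Lambda)^{-1}L_j$. By convexity,
$$
e^{-\lambda P_j}x=x+(e^{-\lambda}-1)P_jx\in\omega L_j,\qquad\omega=1+\frac{|e^{-\lambda}-1|}{c\Lambda}.
$$
So $\omega^{-1}A_j\subset e^{\lambda P_j}L_j$, and $W(e^{\lambda P_j}L_j)\ge\omega^{-\sigma}W(A_j)$. In both cases \eqref{full} completes the proof.
\end{proof}

\begin{pro}\label{p:noinf}
If $\kappa_r\ne1$, there is no critical point at infinity of rank $r$.
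\end{pro}

\begin{proof}
Let $K_j$ be almost critical with $t_r(K_j)\to\infty$. Put $E_j=E(K_j)$, and let $P_j$ be as in Lemma \ref{l:stretch}. We apply that lemma twice.

First take $(V,q)$, the bodies $K_j$, the ellipsoids $E_j$ and the index $r$. Hypothesis (i) is Lemma \ref{l:vol}, and (ii) follows from \eqref{outer}. Hypothesis (iii) holds in setting (E) by \eqref{kls}. It is void in setting (N), because $q>n-1$.

Then take $(V^*,s)$, the bodies $K_j^\circ$, the ellipsoids $E_j^\circ$ and the index $n-r$. The projection is now $I-P_j$. Hypotheses (i) and (iii) follow from \eqref{outer}. Hypothesis (ii) follows from Lemma \ref{l:tight}, since
$$
V^*(K_j^\circ\setminus\Lambda E_j^\circ)/V^*(K_j^\circ)\le\nu_{K_j}\{h_{E_j}>\Lambda h_{K_j}\}.
$$
As $(e^{\lambda P_j}K_j)^\circ=e^{-\lambda}e^{\lambda(I-P_j)}K_j^\circ$, the two conclusions add up to
\begin{equation}\label{slope}
\liminf_j\big(J(e^{\lambda P_j}K_j)-J(K_j)\big)\ge c_r\lambda\qquad\text{for all }\lambda\in\R .
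\end{equation}

On the other hand, for small $|\lambda|$,
\begin{equation}\label{flat}
\limsup_j\big(J(e^{\lambda P_j}K_j)-J(K_j)\big)\le C\lambda^2 .
\end{equation}
In setting (N) this follows from Lemma \ref{l:theta} and $\Theta(K_j)\to0$. In setting (E), \eqref{kls} gives $\pm P_jK_j\subset(n+1)E_j\subset(n+1)K_j$. Hence $e^{-C|\lambda|}K_j\subset e^{\lambda P_j}K_j\subset e^{C|\lambda|}K_j$, and \eqref{flat} follows from \eqref{hoeff}.

Comparing \eqref{slope} and \eqref{flat} for small $\lambda$ of both signs gives $c_r=0$, that is, $\kappa_r=1$.
\end{proof}

\begin{cor}\label{c:ps}
Assume $(C_0)$. Let $K_j$ be almost critical and dilated so that $a_1(K_j)=1$. Then a subsequence converges to a convex body $K\ni0$, and a dilate of $K$ is a weak solution.
\end{cor}

\begin{proof}
By Proposition \ref{p:noinf}, $a_n(K_j)\ge a$ for some $a>0$. By \eqref{kls}, \eqref{outer} and Blaschke's selection theorem, a subsequence converges to a convex body $K\ni0$. Put $h_j=h_{K_j}$. Lemma \ref{l:tight} gives
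\begin{equation}\label{ui}
\nu_{K_j}\{h_j<a/\Lambda\}\le2\Delta(K_j)+C\Lambda^{-\theta}.
\end{equation}
For one large $\Lambda$ and all large $j$ this is at most $\frac12$, so $\int fh_j^{-s}\le2(\Lambda/a)^s\int f$. By Fatou's lemma, $h_K^{-s}\in L^1$. This bound and \eqref{ui} show that
$$
\lim_{\Lambda\to\infty}\limsup_j\int_{\{h_j<a/\Lambda\}}h_j^{-s}=0 .
$$
Since $h_j\to h_K$ uniformly, we get $h_j^{-s}\to h_K^{-s}$ in $L^1$. Now apply Proposition \ref{p:limit}(a).
\end{proof}

\subsection{The skeleton at infinity}

\begin{lem}\label{l:top}
For $1\le k\le n-1$, the reduced homology of $X_k$ with coefficients in $\Z_2$ is nonzero.
\end{lem}

\begin{proof}
Put $X_0=\emptyset$. The set $X_k\setminus X_{k-1}$ is a bundle over the Grassmannian of $k$-planes, whose fibre is the set of positive definite $k\times k$ matrices of trace one. It is a manifold of dimension
$$
d_k=k(n-k)+\tfrac12k(k+1)-1\ge1 .
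$$
For $k\ge2$ we have $d_k-d_{k-1}=n-k+1\ge2$. The compact semialgebraic set $X_k$ has a finite triangulation in which $X_{k-1}$ is a subcomplex \cite[Theorem 9.2.1]{BCR}. Because of the gap in dimension, the interior of every $(d_k-1)$-simplex lies in the manifold $X_k\setminus X_{k-1}$. Such a simplex is thus a face of exactly two $d_k$-simplices. The sum of all $d_k$-simplices is therefore a nonzero cycle mod $2$. It is not a boundary, since there is no simplex of dimension $d_k+1$.
\end{proof}

For odd $n$, the space $X_1=\R P^{n-1}$ has the rational homology of a point. In that case neither the Euler characteristic nor rational homology would detect the skeleton.

\section{Proof of the main theorem}

\begin{pro}\label{p:minmax}
Assume $(C_0)$ and $q\ge s$. In setting (E), and in setting (N) with $q>n-1$, there is an almost critical sequence.
\end{pro}

\begin{proof}
Since $q\ge s$, $\kappa_r$ is nondecreasing in $r$. Hence $c_r>0$ for $r\le m$ and $c_r<0$ for $r>m$. Let $Y$ be the cone of positive semidefinite symmetric matrices of rank at most $m$. Let $H=\{0\}$ in setting (E) and $H=\R^n$ in setting (N).

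\medskip\noindent{\it Step 1. A set on which $J$ is bounded above.}
For a positive definite matrix $Q$, let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $\frac12\log Q$. Put
$$
\pi(Q)=\big(\tfrac12\log Q-\lambda_{m+1}I\big)_+\in Y,
$$
where the positive part is taken in the spectral sense. The map $\pi$ is continuous, and $\pi(e^{2A})=A$ for $A\in Y$. Define
$$
\Psi:\K\to Y\times H,\quad\Psi(K)=\big(\pi(\Cov K),z(K)\big),\qquad Z=\Psi^{-1}(0,0).
$$
On $Z$ we have $z(K)=0$ and $t_1=\dots=t_m=0$. Proposition \ref{p:exp} then gives $M:=\sup_ZJ<\infty$.

\medskip\noindent{\it Step 2. The cone.}
For $R>0$ and $0<\delta<1$ let
$$
D=\{(A,y)\in Y\times H:\ \tr A\le R,\ |y|\le2\},
$$
and let $\partial D$ be the part of $D$ where $\tr A=R$ or $|y|=2$. Define a continuous map $\Gamma_0:D\to\K$ by
$$
\Gamma_0(A,y)=e^AB_y,\qquad B_y=\operatorname{conv}\big((B+y)\cup\delta B\big).
$$
Since $B+y\subset B_y\subset3B$, \eqref{kls} shows that the eigenvalues of $\Cov B_y$ lie in $[(n+1)^{-2},9]$. For $0\le\tau\le1$ put
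$$
Q_\tau(A,y)=e^A\big((1-\tau)\Cov B_y+\tau I\big)e^A .
$$
Then $Q_0=\Cov\Gamma_0$ and $Q_1=e^{2A}$, and $(n+1)^{-2}e^{2A}\le Q_\tau\le9e^{2A}$. So the ordered eigenvalues of $\frac12\log Q_\tau$ differ from those of $A$ by at most a constant depending on $n$.

If $\tr A=R$, the largest eigenvalue of $A$ is at least $R/n$ and the last $n-m$ vanish. Proposition \ref{p:exp} gives $J(\Gamma_0(A,y))\ge cR-C$. We fix $R$, independently of $\delta$, so large that
\begin{equation}\label{face1}
J(\Gamma_0(A,y))\ge M+2\quad\text{and}\quad\pi(Q_\tau(A,y))\ne0\qquad\text{if }\tr A=R,\ 0\le\tau\le1 .
\end{equation}

Now let $|y|=2$. The body $\Gamma_0(A,y)$ contains a unit ball and lies in $3e^RB$, so $V(\Gamma_0(A,y))\ge c_R>0$. Its support function is at most $\delta e^R$ on the set $\{v\in S:\ip y{e^Av}\le-|e^Av|\}$, which has measure at least $c_R$. Hence $J(\Gamma_0(A,y))\ge\log(1/\delta)-C_R$. Moreover $B_y$ is a body of revolution about $\R y$, it contains $B+y$, and it lies in $3B\cap\{\ip xy\ge-2\delta\}$. For small $\delta$ its centroid is therefore a positive multiple of $y$. Since $e^A$ is positive definite, we can fix $\delta$ so that
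\begin{equation}\label{face2}
J(\Gamma_0(A,y))\ge M+2\quad\text{and}\quad\ip{z(\Gamma_0(A,y))}y>0\qquad\text{if }|y|=2 .
\end{equation}

\medskip\noindent{\it Step 3. Every deformation of the cone meets $Z$.}
Let $\mathcal F$ be the set of continuous maps $\Gamma:D\to\K$ equal to $\Gamma_0$ on $\partial D$. We claim that $\Gamma(D)\cap Z\ne\emptyset$ for all $\Gamma\in\mathcal F$. If $m=0$ and $H=\{0\}$, then $Z=\K$ and this is clear.

In the other cases, $\partial D$ is homeomorphic to $X_m$ in setting (E). In setting (N) it is homeomorphic to the join $X_m*S^{n-1}$, which is the $n$-fold suspension of $X_m$, or is $S^{n-1}$ if $m=0$. By Lemma \ref{l:top}, $\partial D$ is not contractible. It is a radial deformation retract of $\Omega=(Y\times H)\setminus\{(0,0)\}$, so the inclusion $\partial D\to\Omega$ is not null-homotopic. By \eqref{face1} and \eqref{face2}, the maps
$$
(A,y)\mapsto\Big(\pi(Q_\tau(A,y)),\ (1-\tau)z(\Gamma_0(A,y))+\tau y\Big)
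$$
form a homotopy in $\Omega$ from $\Psi\circ\Gamma_0|_{\partial D}$ to this inclusion. If $\Gamma(D)$ missed $Z$, then $\Psi\circ\Gamma$ would extend $\Psi\circ\Gamma_0|_{\partial D}$ to a map of the contractible set $D$ into $\Omega$. This is impossible, and the claim follows. Consequently
$$
b:=\sup_{\Gamma\in\mathcal F}\min_DJ\circ\Gamma\in(-\infty,M].
$$

\medskip\noindent{\it Step 4. Deforming the cone.}
Let $0<\e<1$, and choose $\Gamma\in\mathcal F$ with $\min J\circ\Gamma>b-\e$. In setting (E) put $\Gamma_1=\Gamma$. In setting (N), take a continuous $\chi:D\to[0,1]$ equal to $1$ where $J\circ\Gamma\le b+1$ and to $0$ where $J\circ\Gamma\ge b+2$. Put
$$
\Gamma_1(\xi)=\big(I+\eta\chi(\xi)\Theta(\Gamma(\xi))\big)\Gamma(\xi).
$$
By Lemma \ref{l:theta} there is $\eta>0$, independent of $\e$ and $\Gamma$, such that $\Gamma_1\in\mathcal F$ and
\begin{equation}\label{gain}
J(\Gamma_1(\xi))\ge J(\Gamma(\xi))+\tfrac12\eta\chi(\xi)|\Theta(\Gamma(\xi))|^2 .
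\end{equation}

In both settings, the compact set $D'=\{J\circ\Gamma_1\le b+\e\}$ is nonempty and disjoint from $\partial D$. We claim that $\Delta(\Gamma_1(\xi))\le2\e$ for some $\xi\in D'$.

Suppose not. By continuity of $\ell$, there are open sets $O_1,\dots,O_k\subset D\setminus\partial D$ covering $D'$, and bodies $L_1,\dots,L_k\in\K$, such that $\ell(\Gamma_1(\xi),L_i)>2\e$ for $\xi\in O_i$. Choose continuous functions $\zeta_i\ge0$ supported in $O_i$, with $\sum_{i\ge1}\zeta_i\le1$ and equality on $D'$. Put $\zeta_0=1-\sum_{i\ge1}\zeta_i$, $L_0=\Gamma_1(\xi)$ and
$$
\Gamma_2(\xi)=\Big[\prod_{i=0}^kh_{L_i}^{\zeta_i(\xi)}\Big].
$$
Then $\Gamma_2\in\mathcal F$. Since $\rho_{L_i}(u)\ip uv\le h_{L_i}(v)$ for all $u,v\in S$, we have
$$
\rho_{\Gamma_2(\xi)}\ge\prod_i\rho_{L_i}^{\zeta_i(\xi)},\qquad h_{\Gamma_2(\xi)}\le\prod_ih_{L_i}^{\zeta_i(\xi)} .
$$
With \eqref{jensen} this gives
$$
J(\Gamma_2(\xi))-J(\Gamma_1(\xi))\ge\sum_{i\ge1}\zeta_i(\xi)\,\ell(\Gamma_1(\xi),L_i)\ge2\e\sum_{i\ge1}\zeta_i(\xi).
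$$
Thus $J\circ\Gamma_2>b+\e$ both on $D'$ and off $D'$. This contradicts the definition of $b$ and proves the claim.

Take $\xi$ as in the claim and put $K_\e=\Gamma_1(\xi)$. In setting (N), \eqref{gain} gives $J(\Gamma(\xi))\le b+\e$. So $\chi(\xi)=1$ and $\eta|\Theta(\Gamma(\xi))|^2\le4\e$. By Lemma \ref{l:theta}, $|\Theta(K_\e)|\le C\sqrt\e$. Letting $\e\to0$ gives an almost critical sequence.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:main}]
We use setting (E) under $(C_1)$ and setting (N) under $(C_2)$. Let $\mathcal S$ be the set of weak solutions that belong to $\K$. By Lemma \ref{l:reg}(b), it suffices to show that $\mathcal S$ is a nonempty compact subset of $\K$. Polarity is a homeomorphism of $\K$. So, by Proposition \ref{p:limit}(b) and the duality \eqref{dual}, we may assume $q\ge s$. Under $(C_2)$ this gives $q>n-1$ and $s\ge n-2$.

Proposition \ref{p:minmax} and Corollary \ref{c:ps} provide a weak solution $K$. In setting (E) it is symmetric, so $K\in\K$. In setting (N), Lemma \ref{l:reg}(a) gives $K\in\K$. Thus $\mathcal S\ne\emptyset$.

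Now let $K_j\in\mathcal S$. This sequence is almost critical, by Proposition \ref{p:limit}(b) and Lemma \ref{l:theta}. By the same argument, a subsequence of $\hat K_j=K_j/a_1(K_j)$ converges in $\K$. By \eqref{char},
$$
a_1(K_j)^{q+s}=\frac{sV^*(\hat K_j^\circ)}{qV(\hat K_j)},
$$
which has a finite positive limit. So the subsequence of $K_j$ converges in $\K$. The limit satisfies \eqref{char}, since $\Delta$ is lower semicontinuous. Hence $\mathcal S$ is compact.
\end{proof}

\section{A more general existence result}

H\"older continuity in $(C_1)$ was used only for regularity. The bound $\min\{q,s\}\ge n-2$ in $(C_2)$ was used only to keep the origin in the interior, and for $q=n$ the same threshold appears in \cite{CW}. Without these assumptions we still obtain weak solutions in the sense of \eqref{weak}.

\begin{thm}\label{t:gen}
Let $p<0<q$ satisfy $(C_0)$, and let $f,g>0$.
\begin{enumerate}
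\item If $f$ and $g$ are continuous and even, then $(P)$ has an origin-symmetric weak solution.
\item If $f,g\in C^2(S)$ and $q>n-1$, then $(P)$ has a weak solution. It is a convex body containing the origin, possibly on its boundary when $p>2-n$.
\end{enumerate}
\end{thm}

\begin{proof}
The first statement says that $\mathcal S\ne\emptyset$ in setting (E). This was proved above using only the continuity of $f$ and $g$. For the second, if $s\ge n-2$ then $(C_2)$ holds and Theorem \ref{t:main} applies. If $s<n-2$, then $q\ge s$. Proposition \ref{p:minmax} gives an almost critical sequence in setting (N), and Corollary \ref{c:ps} gives a weak solution.
\end{proof}

\end{document}
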